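\documentclass[reqno, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dv}{\mathrm{div}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\BrSpec}{BrSpec}
\DeclareMathOperator{\qf}{qf}
\DeclareMathOperator{\ord}{ord}

\title[A short route to local real closed SV-rings]{A Short Route to the Model Theory of Local Real Closed SV-Rings of Finite Rank}
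\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Palomino Piepenborn's theorems on local real closed SV-rings of finite rank with one branching ideal: completeness, decidability, NIP, model completeness, and the existence of model companions, prime extensions and model completions. The method is to lift an embedding of residue fields, one prime ideal at a time, using the quantifier elimination of Cherlin and Dickmann. It works for any number of branching ideals, so it also proves the conjecture that local real closed SV-rings of finite rank are classified up to elementary equivalence by their branching spectra. The quantifier elimination statement which accompanies the original theorems is shown to be false, and a corrected version is proved.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

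\section{Introduction}

The rings considered in this note are obtained by gluing finitely many convex subrings of real closed fields along common residue domains. A typical example is the ring of germs of continuous semi-algebraic functions at a point of a curve. The terminology needed to describe them intrinsically is recalled first.

A ring is an \emph{SV-ring} if its quotients by prime ideals are valuation rings. The notion comes from the work of Henriksen and Wilson on rings of continuous functions \cite{HW92}, and its general theory is due to Schwartz \cite{Sch10}. \emph{Real closed rings} are understood in Schwartz's sense (Subsection \ref{sub.prelim}). The \emph{rank} of a local ring is the number of its minimal prime ideals. In rank one, the local real closed SV-rings are the convex subrings of real closed fields, whose model theory was settled by Tarski and by Cherlin and Dickmann \cite{CD83}.

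Higher ranks were taken up by Palomino Piepenborn in \cite{Pal24}.\footnote{References are to the arXiv text. The thesis \cite{Pal25}, to which that work belongs, has not been consulted.} Fix $n\geq 2$, and let $T_n$ be the theory of local real closed SV-rings of rank $n$ in the language of rings $\LL$. A prime ideal is a \emph{branching ideal} if it is the sum of two strictly smaller prime ideals. A model of $T_n$ with a single branching ideal has \emph{type $(n,1)$} if that ideal is maximal, and \emph{type $(n,2)$} otherwise. These two classes are elementary, with theories $T_{n,1}$ and $T_{n,2}$. For a theory $T$ of local rings, $T(\mathtt m)$ denotes its expansion by a predicate for the maximal ideal, and $T_{n,2}^*$ denotes the expansion of $T_{n,2}(\mathtt m)$ by a predicate for the branching ideal.

The next two statements are \cite[Theorems 1.1 and 1.2]{Pal24}, apart from one clause which is discussed below.

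\begin{theorem}\label{thm.1}
The theory of local real closed SV-rings of rank $n$ with one branching ideal has exactly two completions, $T_{n,1}$ and $T_{n,2}$. Both are decidable and NIP.
\end{theorem}

\begin{theorem}\label{thm.2}
\begin{enumerate}[\normalfont(i)]
\item $T_{n,1}$ and $T_{n,2}^*$ are model complete.
\item Both $T_n$ and the $\LL$-theory of local real closed rings of rank $n$ have $T_{n,1}$ as their model companion.
\item Every model of $T_n(\mathtt m)$ has a prime extension to a model of $T_{n,1}(\mathtt m)$, and the latter theory is the model completion of the former.
\end{enumerate}
\end{theorem}

The omitted clause, \cite[Theorem 1.2 (I) (ii)]{Pal24}, asserts that $T_{n,1}$ eliminates quantifiers once the order, the lattice operations, divisibility, and $n$ non-zero pairwise orthogonal constants are added to $\LL$. This is false for every $n\geq2$ (Proposition \ref{prop.noqe}). It becomes true when divisibility is supplemented by predicates recording the signs of polynomials in quotients (Theorem \ref{thm.qe}).

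The proof of model completeness in \cite{Pal24} enlarges a pair of models to a pair of fibre powers of Hahn series rings. This requires a Hahn embedding theorem for pairs of real closed valued fields, which rests on theorems of Prie\ss-Crampe and Kaplansky and on the Wilkie inequality. Two existential closedness arguments follow. Type $(n,2)$ then needs a further construction, as well as the model theory of real closed fields with two convex subrings.

Here all of this is replaced by one lemma: an embedding between residue domains of real closed valuation rings lifts to the valuation rings, provided the target is saturated (Lemma \ref{lem.lift}). To embed one model into another, first embed its residue field, and then lift along the prime ideals at which the gluing takes place. Lifts of the same map are compatible, so the factors never have to be compared with each other.

This argument does not depend on the number of branching ideals. Let the \emph{branching spectrum} $\BrSpec(A)$ of $A\models T_n$ be the poset formed by its minimal prime ideals, its branching ideals, and its maximal ideal. Theorem \ref{thm.1} is obtained as a special case of the following statement, which confirms \cite[Conjectures 1.3 and 5.2.7]{Pal24}.

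\begin{theorem}\label{thm.3}
Two models of $T_n$ are elementarily equivalent if and only if their branching spectra are isomorphic. The theory $T_n$ has finitely many completions, and each of them is decidable and NIP.
\end{theorem}

Several ingredients have earlier sources. The proof of Lemma \ref{lem.lift} is the Gauss extension step familiar from Ax--Kochen--Ershov arguments (see \cite{vdD14}), and the lemma is closely related to the stable embeddedness of the residue field \cite{vdD97}. The link between sums of radical ideals and the Chinese remainder theorem is also known; see the discussion in \cite[Section 1]{PSW26}. From \cite{Pal24} come the branching spectrum and its first-order description by annihilators, the use of convex hulls for the model companion, the choice of prime extension, and the use of Shelah's expansion theorem for NIP. No result of \cite{Pal24} is assumed.

\subsection{Structure of the paper}
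Section \ref{sec.sv} describes the minimal prime ideals. Section \ref{sec.rcr} lists the quoted results, proves the lifting lemma, and recovers a ring from its residue domains. Theorems \ref{thm.1}--\ref{thm.3} are proved in Subsections \ref{sub.mc} and \ref{sub.cons}. They do not depend on Subsection \ref{sub.qe}, which deals with quantifier elimination.

\subsection{Conventions, notation, and terminology}
\begin{enumerate}[(I)]
\item Rings are commutative with $1$, and $[n]:=\{1,\dots,n\}$. The quotient field of a domain $A$ is $\qf(A)$. A local ring $A$ has maximal ideal $\m_A$ and residue field $k_A$. An embedding of local rings is \emph{local} if it sends non-units to non-units.
\item In a valuation ring $V$ the ideals form a chain, proper radical ideals are prime, and $\p V_\p=\p$ for every prime ideal $\p$. A local embedding of valuation rings preserves divisibility and non-divisibility. $V$ is \emph{non-trivial} if it is not a field.
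\item Two standard tests are used \cite[Appendix B]{ADH17}. A theory is model complete if, for all models $S\subseteq M$, the model $M$ embeds over $S$ into an elementary extension of $S$ (Robinson's test). A theory has quantifier elimination if and only if, for all models $M$ and $N$ with $N$ $|M|^+$-saturated, every embedding of a substructure of $M$ into $N$ extends to $M$. Recall also that $\kappa$-saturation passes to interpretable structures.
\end{enumerate}

\section{SV-Rings}\label{sec.sv}

An \emph{$r$-frame} in a ring is a tuple of non-zero elements $e_1,\dots,e_r$ with $e_ie_j=0$ for $i\neq j$. Frames express both the rank and the SV property in first-order terms (cf.\ \cite[Sections 2 and 3]{Sch10} and \cite[Subsections 2.2 and 4.1]{Pal24}).

\begin{lemma}\label{lem.frame}
Let $A$ be a reduced ring.
\begin{enumerate}[\normalfont(i)]
\item $A$ has an $r$-frame if and only if it has at least $r$ minimal prime ideals.
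\item If $A$ has exactly $n$ minimal prime ideals and $e_1,\dots,e_n$ is a frame, then these ideals are $\Ann(e_1),\dots,\Ann(e_n)$. In this case $A$ is an SV-ring if and only if, for all $a,b\in A$ and $i\in[n]$, one of $ae_i$ and $be_i$ divides the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Given a frame, choose minimal prime ideals $\p_i$ with $e_i\notin\p_i$. Then $e_j\in\p_i$ for $j\neq i$, so the $\p_i$ are distinct. Conversely, let $\p_1,\dots,\p_r$ be distinct minimal prime ideals. For $i<j$ choose $a_{ij}\in\p_j\setminus\p_i$. Since $A_{\p_j}$ is a field, there is $a_{ji}\notin\p_j$ with $a_{ij}a_{ji}=0$. The elements $e_i:=\prod_{j\neq i}a_{ij}\notin\p_i$ form a frame.

(ii). The ideals $\p_i$ chosen at the start of (i) are now all the minimal prime ideals. Since $ae_i\in\p_j$ for $j\neq i$, one has $ae_i=0$ if and only if $a\in\p_i$. It follows that $a$ divides $b$ modulo $\p_i$ if and only if $ae_i$ divides $be_i$. This gives the last assertion, because every residue domain of $A$ is a quotient of some $A/\p_i$.
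\end{proof}

\section{Real Closed Rings}\label{sec.rcr}

\subsection{Preliminaries on real closed rings}\label{sub.prelim}
A reduced ring $A$ is \emph{real closed} if its squares form the positive cone of an $f$-ring order, $0\leq a\leq b$ implies that $b$ divides $a^2$, and each residue domain of $A$ is integrally closed with real closed quotient field. The following results are quoted from the literature.

\begin{fact}\label{fact.alg}
\begin{enumerate}[\normalfont(i)]
\item Real closed rings have a recursive axiomatization in $\LL$ \textup{\cite{PS02}}.
\item Residue domains and fibre products of real closed rings are real closed \textup{(\cite{Sch89}, \cite[Section 12]{SM99})}.
\item In a real closed ring, the sum of two radical ideals is radical \textup{\cite[Corollary 15]{Sch86}}.
\item The real closed valuation rings are the convex subrings of real closed fields \textup{\cite{Sch09}}.
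\end{enumerate}
\end{fact}

\begin{fact}\label{fact.mt}
\begin{enumerate}[\normalfont(i)]
\item \textup{(Tarski)} Real closed fields have quantifier elimination in $\LL(\leq)$. In particular they are o-minimal, hence NIP.
\item \textup{(Cherlin--Dickmann \cite[Section 2]{CD83})} Non-trivial real closed valuation rings have quantifier elimination in $\LL(\leq,\dv)$, where $\dv$ is divisibility.
\item \textup{(Shelah; see \cite[Chapter 3]{Sim15})} An expansion of an NIP structure by externally definable sets is NIP.
\end{enumerate}
\end{fact}

Homomorphisms of real closed rings preserve squares, hence they preserve $\leq$. A local real closed ring contains $\Q$, as its residue field has characteristic $0$. A subring of an ordered field is convex exactly when it contains $[0,1]$, so the localization of a real closed valuation ring at a prime ideal is again a real closed valuation ring.

\subsection{Lifting embeddings of residue domains}
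In the next lemma a bar denotes reduction modulo $\p$ or modulo $\q$.

\begin{lemma}\label{lem.lift}
Let $V$ and $W$ be real closed valuation rings with non-zero prime ideals $\p$ and $\q$, and suppose that $(W,\q)$ is $|V|^+$-saturated. Let $U$ be a subring of $V$ which is a valuation ring. Let $f\colon U\to W$ be an order-preserving embedding and $g\colon V/\p\to W/\q$ an embedding such that $\overline{f(u)}=g(\overline u)$ for all $u\in U$. Then $f$ extends to an embedding $h\colon V\to W$ such that $\overline{h(v)}=g(\overline v)$ for all $v\in V$.
\end{lemma}

\begin{proof}
Since $g$ is injective, $f^{-1}(\q)=U\cap\p$. Thus $f$ and $g$ extend to the localizations $U_{U\cap\p}$, $V_\p$, $W_\q$ and their residue fields, and the hypotheses still hold. A solution of the localized problem maps $V$ into $W$: as $\q W_\q=\q$, every element of $W_\q$ with residue in $W/\q$ lies in $W$. It may therefore be assumed that $\p=\m_V$ and $\q=\m_W$, and that $U\subseteq V$ and $f$ are local.

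Choose a family $x=(x_\lambda)$ in $V$ whose residues form a transcendence basis of $k_V$ over $k_U$, and choose $y=(y_\lambda)$ in $W$ with $\overline{y_\lambda}=g(\overline{x_\lambda})$. Since $U$ is a valuation ring, every non-zero $F\in U[(X_\lambda)]$ can be written as $cG$, where $c\in U$ and $G\in U[(X_\lambda)]$ has a coefficient equal to $1$. Writing $G^f$ for the result of applying $f$ to the coefficients of $G$, one has
\[
\overline{G(x)}\neq0\qquad\text{and}\qquad \overline{G^f(y)}=g\bigl(\overline{G(x)}\bigr).
\]
The residue maps and $g$ preserve $\leq$, so $G(x)$ and $G^f(y)$ are units of the same sign. Hence $F(x)$ and $F^f(y)$ are non-zero, have the same sign, and are unit multiples of $c$ and $f(c)$ respectively. It follows that $F(x)\mapsto F^f(y)$ is an $\LL(\leq,\dv)$-embedding of the substructure $U[x]$ of $V$ into $W$. By Fact \ref{fact.mt} (ii) it extends to an $\LL(\leq,\dv)$-embedding $h\colon V\to W$.

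The map $h$ is local, and the embedding $k_V\to k_W$ which it induces agrees with $g$ on $k_U(\overline x)$. As $k_V$ is the real closure of the ordered field $k_U(\overline x)$, these two embeddings are equal.
\end{proof}

\subsection{The branching spectrum}

\begin{definition}[cf.\ {\cite[Subsection 5.2]{Pal24}}]
A \emph{reduced root} is a finite poset $P$ with a greatest element $\top$, in which the elements above any given element form a chain, and in which every element other than $\top$ is the join of two (possibly equal) minimal elements. All reduced roots below have exactly $n$ minimal elements. A \emph{$P$-ring} is a local real closed SV-ring $A$ of rank $n$ together with an isomorphism $p\mapsto I_p(A)$ from $P$ onto $\BrSpec(A)$.
\end{definition}

Each $p\neq\top$ in a reduced root has a least strict upper bound $p^+$. Given rings $R_p$ $(p\in P)$ and homomorphisms $R_p\to R_{p^+}$, let $\varprojlim R_p$ be the ring of \emph{compatible} families $(a_p)_{p\in P}$, i.e., those in which $a_p$ maps to $a_{p^+}$ for all $p\neq\top$.

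\begin{lemma}\label{lem.structure}
Let $A$ be a local real closed SV-ring of rank $n$ with minimal prime ideals $\p_1,\dots,\p_n$.
\begin{enumerate}[\normalfont(i)]
\item The branching ideals of $A$ are the sums $\p_i+\p_j$ with $i\neq j$. In particular, $\BrSpec(A)$ is a reduced root.
\item The canonical map $A\to\varprojlim_{\p\in\BrSpec(A)}A/\p$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The ideal $\p_i+\p_j$ is proper and radical, hence prime since $A/\p_i$ is a valuation ring. So it is a branching ideal if $i\neq j$. Conversely, let $\q=\q_1+\q_2$ with prime ideals $\q_1,\q_2\subsetneq\q$, and choose $\p_i\subseteq\q_1$ and $\p_j\subseteq\q_2$. The ideals above a prime ideal form a chain, while $\q_1$ and $\q_2$ are incomparable. Hence $\p_j\not\subseteq\q_1$, and so $i\neq j$ and $\q_1\subseteq\p_i+\p_j$. Likewise $\q_2\subseteq\p_i+\p_j$, whence $\q=\p_i+\p_j$.

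(ii). The map is injective since $A$ is reduced. A compatible family is determined by its components at the $\p_i$, and these are represented by $a_i\in A$ with $a_i-a_j\in\p_i+\p_j$. Let $2\leq r\leq n$, and suppose inductively that $a\in A$ satisfies $a-a_i\in\p_i$ for all $i<r$. Put $J:=\bigcap_{i<r}\p_i$. Then
\[
(a-a_r)^{r-1}\in\prod_{i<r}(\p_i+\p_r)\subseteq J+\p_r .
\]
The last ideal is radical, so there is $b\in J$ with $a-a_r-b\in\p_r$. Thus $a-b$ is congruent to $a_i$ modulo $\p_i$ for all $i\leq r$.
\end{proof}

\begin{lemma}\label{lem.glue}
Let $P$ be a reduced root, and let $V_p$ $(p\in P)$ be real closed valuation rings, $V_\top$ being a field. Let $V_p\to V_{p^+}$ $(p\neq\top)$ be surjective homomorphisms with non-zero kernels. Then $A:=\varprojlim V_p$ is a $P$-ring with $I_p:=\ker(A\to V_p)$.
\end{lemma}

\begin{proof}
Adjoin the coordinates one at a time, from the top down. This exhibits $A$ as an iterated fibre product, so $A$ is real closed. It also shows that every compatible family on an upward closed subset of $P$ extends to an element of $A$. Hence $A/I_p\cong V_p$ and $I_p\subsetneq I_{p^+}$. Given $a\in I_{p\vee q}$, there is $b\in A$ which vanishes at all $r\geq p$ and agrees with $a$ at all $r\geq q$, so $a=b+(a-b)\in I_p+I_q$. Thus $I_p+I_q=I_{p\vee q}$, and $I_p\subseteq I_q$ if and only if $p\leq q$.

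All coordinates of an element outside $I_\top$ are units, so $A$ is local with $\m_A=I_\top$. The $I_p$ with $p$ minimal are pairwise incomparable prime ideals with zero intersection, hence they are the minimal prime ideals. So $A$ is an SV-ring of rank $n$, and $\BrSpec(A)=\{I_p\mid p\in P\}$ by Lemma \ref{lem.structure} (i).
\end{proof}

\begin{example}\label{ex.types}
Let $P_{n,1}$ consist of $n$ minimal elements and $\top$. Let $P_{n,2}$ have one further element, lying below $\top$ and above all the minimal elements. The rings of type $(n,j)$ are those with branching spectrum isomorphic to $P_{n,j}$. By the two lemmas above, the rings of type $(n,1)$ are, up to isomorphism, the fibre products $V_1\times_k\dots\times_kV_n$ of non-trivial real closed valuation rings over a common residue field $k$.
\end{example}

\begin{example}\label{ex.model}
A $P$-ring exists for every reduced root $P$. Put $N:=|P|$, and take a convex subring $V$ of a real closed field $R$ with prime ideals $\m_V=\q_0\supsetneq\dots\supsetneq\q_N$. For instance, take the convex hull of $\Z$ in the real closure of $\Q(t_1,\dots,t_N)$, where each $t_j$ is a positive infinitesimal over $\Q(t_1,\dots,t_{j-1})$. If $d(p)$ is the number of elements strictly above $p$, then $\varprojlim V/\q_{d(p)}$ is a $P$-ring by Lemma \ref{lem.glue}.
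\end{example}

\section{Model Theory}\label{sec.mt}

\subsection{\texorpdfstring{The theories $T_n$, $T_{n,j}$, and $T_P$}{The theories}}
By Fact \ref{fact.alg} (i) and Lemma \ref{lem.frame}, the local real closed rings of rank $n$ form a recursively axiomatizable class, and so do the SV-rings among them. Let $T_n$ be such an axiomatization of the latter class.

If $e_1,\dots,e_n$ is a frame in $A\models T_n$, then by Lemmas \ref{lem.frame} and \ref{lem.structure}
\[
\BrSpec(A)=\{\m_A\}\cup\{\Ann(e_i)+\Ann(e_j)\mid i,j\in[n]\}.
\]
These ideals are uniformly definable from the frame. So for each reduced root $P$ there is an $\LL$-sentence $\varphi_P$ which holds in $A\models T_n$ exactly when $\BrSpec(A)\cong P$. In particular, $T_{n,j}$ is axiomatized by $T_n\cup\{\varphi_{P_{n,j}}\}$. For the same reason, the $P$-rings are the models of a theory $T_P$ in the language $\LL_P$ obtained from $\LL$ by adding unary predicates $I_p$ $(p\in P)$.

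\subsection{Model completeness}\label{sub.mc}

\begin{theorem}\label{thm.main}
For every reduced root $P$, the theory $T_P$ is model complete and complete.
\end{theorem}

\begin{proof}
Let $A,B\models T_P$, where $B$ is $|A|^+$-saturated. Let $S$ be either a model of $T_P$ which is a substructure of both $A$ and $B$, or the common subring $\Q$.

\smallskip
\noindent\emph{Claim.} There is an $\LL_P$-embedding $A\to B$ over $S$.

\smallskip
\noindent\emph{Proof of Claim.} Put $A_p:=A/I_p(A)$ and $B_p:=B/I_p(B)$. In both cases $S\cap I_p(A)=S\cap I_p(B)$. The quotient $S_p$ of $S$ by this ideal is a common subring of $A_p$ and $B_p$. It is either a real closed valuation ring or $\Q$, so $A_p$ and $B_p$ induce the same order on it.

Embeddings $h_p\colon A_p\to B_p$ over $S_p$ are now chosen from the top down. The rings $A_\top$ and $B_\top$ are real closed fields, so $h_\top$ exists by Fact \ref{fact.mt} (i). Given $h_{p^+}$, apply Lemma \ref{lem.lift} with
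\[
U=S_p,\qquad V=A_p,\qquad W=B_p,\qquad g=h_{p^+},
\]
where $\p$ and $\q$ are the non-zero kernels of $A_p\to A_{p^+}$ and $B_p\to B_{p^+}$. This gives an embedding $h_p$ over $S_p$ which induces $h_{p^+}$. By Lemma \ref{lem.structure} (ii), the $h_p$ define an embedding $A=\varprojlim A_p\to\varprojlim B_p=B$ over $S$. It preserves each $I_p$ and its complement, since $h_p$ is injective.\hfill$\square_{\text{Claim}}$

\smallskip
Given models $S\subseteq A$, apply the claim to an $|A|^+$-saturated elementary extension $B$ of $S$. Robinson's test then shows that $T_P$ is model complete. Taking $S=\Q$ shows that any model embeds into an elementary extension of any other. Such an embedding is elementary, so $T_P$ is complete.
\end{proof}

\begin{corollary}\label{cor.mc}
$T_{n,1}$ and $T_{n,2}^*$ are model complete.
\end{corollary}

\begin{proof}
Let $A\subseteq B$ be models of one of these theories, of type $(n,j)$. A frame $e_1,\dots,e_n$ of $A$ is a frame of $B$. Make both rings into $P_{n,j}$-rings by assigning $\Ann(e_i)$ to the $i$th minimal element, and note that $\Ann_B(e_i)\cap A=\Ann_A(e_i)$. For $T_{n,2}^*$, the two remaining predicates are respected by assumption. For $T_{n,1}$, one has $\m_A=\Ann_A(e_1)+\Ann_A(e_2)\subseteq\m_B$, hence $\m_B\cap A=\m_A$. In both cases $A\subseteq B$ is an embedding of $P_{n,j}$-rings, so it is elementary.
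\end{proof}

\subsection{Consequences of model completeness}\label{sub.cons}

\subsubsection{Model companion and model completion}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Item (i) is Corollary \ref{cor.mc}. For the other items, let $A$ be a local real closed ring of rank $n$ with a frame $e_1,\dots,e_n$. Each $A_i:=A/\Ann(e_i)$ is a local real closed domain with residue field $k_A$, and it is not a field since $n\geq2$. There is a canonical local embedding
\[
A\subseteq A':=A_1\times_{k_A}\dots\times_{k_A}A_n .
\]

(ii). It suffices to embed $A'$ into a ring of type $(n,1)$. Being an $f$-ring and a domain, $A_i$ is totally ordered; let $V_i$ be its convex hull in the real closed field $\qf(A_i)$. If $a\in A_i$ is a unit of $V_i$, then $1\leq|a|b$ for some $b\in A_i$, so $|a|b$ divides $1^2$ in $A_i$. Thus $A_i\subseteq V_i$ is local. In particular $V_i$ is non-trivial and $k_A\subseteq k_{V_i}$.

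Let $W$ be an $|A|^+$-saturated non-trivial real closed valuation ring. By Fact \ref{fact.mt} (i) there is an embedding $k_A\to k_W$, and it extends to embeddings $k_{V_i}\to k_W$. Lemma \ref{lem.lift} with $U=\Q$ lifts these to embeddings $V_i\to W$, which together embed $A'$ into $W\times_{k_W}\dots\times_{k_W}W$.

(iii). If $A\models T_n$, then $A'$ has type $(n,1)$ by Example \ref{ex.types}. Let $A\subseteq B$ be a local embedding with $B\models T_{n,1}$. The resulting local embeddings $A_i\to B_i:=B/\Ann_B(e_i)$ all induce the same map $k_A\to k_B$. They therefore give an embedding $A'\to B_1\times_{k_B}\dots\times_{k_B}B_n=B$ over $A$, which is elementary by (i). So $A'$ is a prime extension of $A$, and $T_{n,1}(\mathtt m)$ together with the diagram of $(A,\m_A)$ is complete. As $T_{n,1}(\mathtt m)$ is model complete by (i), it is the model completion of $T_n(\mathtt m)$.
\end{proof}

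\subsubsection{Completeness, decidability, and NIP}

\begin{proof}[Proof of Theorems \ref{thm.3} and \ref{thm.1}]
A reduced root has at most $n^2+1$ elements, so there are finitely many up to isomorphism. Each theory $T_n\cup\{\varphi_P\}$ is consistent by Example \ref{ex.model}, and complete because its models expand to models of $T_P$. Since every model of $T_n$ satisfies some $\varphi_P$, these are all the completions of $T_n$, and the classification follows. They are recursively axiomatized, hence decidable.

The ring in Example \ref{ex.model} is interpretable in $(R,V,\q_0,\dots,\q_N)$. The sets $V$ and $\q_j$ are convex in $R$, so they are traces of intervals of an elementary extension. By Fact \ref{fact.mt} (i) and (iii) this structure is NIP, hence so is $T_n\cup\{\varphi_P\}$. This proves Theorem \ref{thm.3}, and the cases $P=P_{n,1}$ and $P=P_{n,2}$ give Theorem \ref{thm.1}.
\end{proof}

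\subsection{\texorpdfstring{Quantifier elimination for $T_{n,1}$}{Quantifier elimination}}\label{sub.qe}

Let $\LL^\dagger:=\LL(\vee,\wedge,\leq,\dv,e_1,\dots,e_n)$. As in \cite[Subsection 4.4]{Pal24}, let $T_{n,1}^\dagger$ consist of $T_{n,1}$, the definitions of $\vee$, $\wedge$, $\leq$ and $\dv$, and the statement that $e_1,\dots,e_n$ is a frame. The ring $V_1\times_k\dots\times_kV_n$ is closed under coordinatewise maxima, minima, and non-negative square roots, so its order and lattice operations are the coordinatewise ones.

Divisibility detects whether quotients taken in two different factors have equal residues. The next proof shows that it need not detect which residue is the larger.

\begin{proposition}\label{prop.noqe}
$T_{n,1}^\dagger$ does not have quantifier elimination.
\end{proposition}

\begin{proof}
Order the rational function field $K:=\Q(\alpha,\beta)$ by $\alpha>\Q$ and $\beta>\Q(\alpha)$, and let $k$ be its real closure. Let $V$ be the ring of Puiseux series in $t$ over $k$ with non-negative exponents. Let $A:=V\times_k\dots\times_kV$, where $e_i$ has $t$ in coordinate $i$ and $0$ elsewhere. Put $K_1:=\Q(\alpha)$, $K_2:=\Q(\beta)$, and $K_i:=\Q$ for $i>2$. Then
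\[
S:=A\cap\bigl(K_1[t]\times\dots\times K_n[t]\bigr)
\]
is an $\LL^\dagger$-substructure of $A$. Let $\sigma$ be the field automorphism of $K$ which exchanges $\alpha$ and $\beta$. Applying $\sigma$ to all coefficients gives a ring embedding $f\colon S\to A$ which fixes each $e_i$.

The sign of a polynomial in $t$ is that of its lowest non-zero coefficient. Since $\alpha,\beta>\Q$, the restriction of $\sigma$ to each $K_i$ preserves the order. So $f$ is an embedding for $\leq$, $\vee$ and $\wedge$. For $a,b\in A\cap K[t]^n$, the element $a$ divides $b$ in $A$ if and only if $\ord_t a_i\leq\ord_t b_i$ for all $i$ and the values $(b_i/a_i)(0)$, taken over those $i$ with $a_i\neq0$, all coincide. This condition is invariant under $\sigma$. Hence $f$ is an $\LL^\dagger$-embedding, and the elements
\[
u:=(\alpha t,\beta t,0,\dots,0)\qquad\text{and}\qquad f(u)=(\beta t,\alpha t,0,\dots,0)
\]
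satisfy the same quantifier-free formulas in $A$.

Now consider the formula $\exists x\,\exists y\,[x\leq y\ \&\ z=xe_1+ye_2]$. It holds for $z=u$, as witnessed by the constant tuples $\alpha$ and $\beta$. For $z=f(u)$, the equation forces $x$ and $y$ to have residues $\beta$ and $\alpha$ respectively, which contradicts $x\leq y$.
\end{proof}

The gap in \cite[Subsection 4.4]{Pal24} is in Claim 1, where the relation $\dv$ inherited by a substructure is treated as the divisibility relation of that substructure. Contrary to that claim, the ring $S$ above is neither local nor an SV-ring.

To repair the statement, add for each $r\geq1$ and each $F\in\Z[X_1,\dots,X_r]$ a predicate $\dv_F(a_1,b_1,\dots,a_r,b_r)$, defined by
\[
\exists x_1\dots\exists x_r\,\exists y\,\bigl[a_1x_1=b_1\ \&\ \dots\ \&\ a_rx_r=b_r\ \&\ y^2F(x_1,\dots,x_r)=1\bigr].
\]
Ordinary divisibility is the case $r=1$, $F=1$.

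\begin{theorem}\label{thm.qe}
The expansion of $T_{n,1}^\dagger$ by the predicates $\dv_F$ has quantifier elimination.
\end{theorem}

\begin{proof}
Let $S$ be a common substructure of models $A$ and $B$, where $B$ is $|A|^+$-saturated. By Corollary \ref{cor.mc} it suffices to find a ring embedding $A\to B$ over $S$.

Write $a_i$ for the image of $a\in A$ in $A_i:=A/\Ann_A(e_i)$, and similarly for $B$. The conditions $a_i=0$, $a_i\geq0$ and $\dv(a_i,b_i)$ are equivalent to $ae_i=0$, $ae_i^2\geq0$ and $\dv(ae_i,be_i)$ respectively. So the image $S_i$ of $S$ is a common $\LL(\leq,\dv)$-substructure of $A_i$ and $B_i$. Consequently
\[
U_i:=A_i\cap\qf(S_i)=B_i\cap\qf(S_i)
\]
is a valuation ring on which $A_i$ and $B_i$ induce the same order.

For $u\in U_i$, let $\rho_A(u)\in k_A$ and $\rho_B(u)\in k_B$ be its residues, and write $u=b_i/a_i$ with $a,b\in S$. The equation $ae_ix=be_i$ says that $x_i=u$. So it is solvable in $A$, and all its solutions have residue $\rho_A(u)$. Moreover, an element of $A$ is the square of a unit exactly when its residue is positive. Thus, for $u_1,\dots,u_r$ in the disjoint union of the $U_i$, the inequality
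\[
F\bigl(\rho_A(u_1),\dots,\rho_A(u_r)\bigr)>0
\]
is expressed in $A$ by an instance of $\dv_F$ with arguments in $S$. The same instance expresses in $B$ the corresponding inequality for $\rho_B$.

Applying this to $\pm F$ shows that $\rho_A(u)\mapsto\rho_B(u)$ defines an order-preserving embedding into $k_B$ of the subring of $k_A$ generated by all the $\rho_A(u)$. By Fact \ref{fact.mt} (i) it extends to $g\colon k_A\to k_B$. Lemma \ref{lem.lift} lifts $g$ to embeddings $A_i\to B_i$ over $U_i$, and these combine to an embedding of $A=A_1\times_{k_A}\dots\times_{k_A}A_n$ into $B=B_1\times_{k_B}\dots\times_{k_B}B_n$ over $S$.
\end{proof}

\end{document}
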